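\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Skel}{Skel}

\title{A short route from multiplicative growth to chaotic Reeb dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

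\begin{abstract}
This note gives a direct proof of the theorem, assembled by C\^ot\'e from work of McLean, Alves--Meiwes and C\^ot\'e--Kartal, on the consequences of exponential multiplicative growth in wrapped Floer cohomology. The main simplification is an explicit Reeb flow of zero entropy on the link of any isolated singularity and at infinity in any smooth affine variety. We also give an elementary construction of a contact five-sphere on which every Reeb flow has positive entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Four questions}
Following C\^ot\'e \cite{cote}, call a Liouville manifold $X$ \emph{big} if the wrapped Floer cohomology of some Lagrangian disk contains a finitely generated algebra of exponential growth. The central theorem of that paper, \cite[Thm.~2.7]{cote}, lists the consequences of this property. It is restated below as Theorem~\ref{thm:main}. We look for the shortest answers to the following questions.
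\begin{enumerate}
\item[(a)] Why does every Reeb flow at infinity in a big manifold have positive topological entropy?
\item[(b)] Why can a big manifold neither be an affine variety nor fill the link of a singularity?
\item[(c)] Why do the functors attached to an open book on its boundary have positive categorical entropy?
\item[(d)] How does one find a big Weinstein manifold with boundary $S^5$?
\end{enumerate}
The first three make up the theorem. The fourth is the application which settled the dimension left open by Alves and Meiwes \cite{am}.

\subsection{What is known?}
For (a), the reference is \cite[Thm.~1.7]{am}. Since then, \c{C}ineli--Ginzburg--G\"urel \cite{cgg} have shown how to pass efficiently from Floer theory to volume growth by a Crofton inequality. Wrapped versions appear in \cite{bl,fernandes}.

For (b), everything rests on McLean's polynomial bound \cite[Thm.~1.2]{mclean}, whose proof runs to more than twenty pages. It counts chords in a system of compatible annulus bundles around a normal crossings divisor. These bundles come from deforming a neighborhood of the divisor to a symplectic normal form, as in \cite{seidel,mclean-gafa}. We know of no shorter proof in the literature.

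For (c), the argument in \cite{cote} invokes the theory of filtered $A_\infty$ localizations and spherical functors of C\^ot\'e--Kartal \cite{ck}.

For (d), the construction in \cite[Sec.~4.4]{cote} starts from a Brieskorn sphere. It uses the loop space description of wrapped Floer cohomology, Murphy's h-principle, the gluing formula of \cite{gps2}, and a vanishing theorem for loose Legendrians.

\subsection{The contribution of this note}
The main new point concerns (b). We leave the divisor as it is and attach a collar to its complement. If $s_1,\dots,s_k$ are the sections defining its components, the enlarged space is given by the equations
\[
s_i=\rho(\mu_i)\,u_i,\qquad |u_i|=1,\quad \mu_i\in\R,
\]
where $\rho$ is a smooth function vanishing exactly for $\mu_i\le0$. Wherever $\mu_i\le 0$, the unit vector $u_i$ may be rotated freely. Commuting Hamiltonian circle actions are thus present from the start, and no normal form is needed. They give a Reeb flow of zero entropy, for singularities and affine varieties at once (Proposition~\ref{prop:zero}).

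We prove (a) by a single action estimate, in a form which is invariant under all symplectomorphisms. Then (b) follows immediately. For (c), a short computation in the triangulated category replaces the filtered chain-level theory. No result on the growth of Floer cohomology is quoted. The outside inputs are basic Floer theory, the theorems of Yomdin, Bowen and Hironaka, and, for (c), three structural facts about stops on which \cite{ck} also relies.

For (d), we attach five explicit handles to a cotangent bundle and exhibit a free algebra by letting it act on a local system. None of the four tools listed above is used. Along the way we obtain a criterion for bigness in terms of the skeleton and the fundamental group. The remaining constructions of \cite{cote}, including its criterion involving the full homology of loop spaces, are neither used nor reproved.

\subsection{Context and credits}
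Bounding action by word length is the idea of Alves and Meiwes \cite{am}, and the averaging argument is taken from \cite{cgg}. The action truncation is Viterbo's \cite{viterbo}; McLean \cite{mclean} uses a similar sandwich of Hamiltonians. The closest relative of our collar is the A'Campo space of Fern\'andez de Bobadilla and Pe{\l}ka \cite{fp}, who make the monodromy of a degeneration explicit by extending a fiberwise symplectic form to ``radius zero''. Here we continue past radius zero. The description of a localization by iterated twists in Section~\ref{sec:cat} is the cohomological form of a result of \cite{ck}, and the idea goes back to Seidel. Handles attached along conormals of co-oriented curves appear in \cite{stw}.

\section{Main definitions}

\subsection{Topological and categorical entropy}
We write $h$ for topological entropy. The entropy of a flow is that of its time-one map. One has $h(\phi^t)=|t|\,h(\phi^1)$, and isometries have zero entropy. We use two classical theorems.
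\begin{itemize}
\item (Yomdin \cite{yomdin}.) Let $f$ be a $C^\infty$ diffeomorphism of a compact manifold, equal to the identity near the boundary. Then $\limsup_l\frac1l\log\vol f^l(V)\le h(f)$ for every compact submanifold $V$.
\item (Bowen \cite[Thm.~17]{bowen}.) If a homeomorphism $f$ of a compact metric space preserves a continuous map to $\R^k$, then $h(f)$ is the supremum of the entropies of $f$ on the fibers.
\end{itemize}

Let $G$ be a split-generator of a triangulated category. Let $\delta(G,E)$ be the least number of shifts of $G$ from which one can build, by iterated extensions, an object having $E$ as a summand. The \emph{categorical entropy} \cite{dhkk} of an exact endofunctor $F$ is $h(F)=\lim_l\frac1l\log\delta(G,F^lG)$. If $\Phi$ is a cohomological functor whose values have finite total dimension, the long exact sequences give
\begin{equation}\label{eq:cat}
\dim\Phi(F^lE)\le \delta(G,E)\,\delta(G,F^lG)\,\dim\Phi(G).
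\end{equation}
So $h(F)>0$ as soon as the left side grows exponentially for some $E$. Here and below, a sequence $x_l$ \emph{grows exponentially} if $\limsup_l\frac1l\log x_l>0$.

\subsection{Liouville manifolds and Floer cohomology}
Let $(X,\lambda)$ be a Liouville manifold of dimension $2n$. It is the completion of a Liouville domain $\{r\le1\}$, where $r$ is the radial coordinate on the end. Lagrangians are exact and cylindrical at infinity. As in \cite{cote}, they carry the orientation data needed for $\Z/2$-gradings and $\Q$-coefficients. Our sign convention is $\iota_{X_H}d\lambda=-dH$.

Fix a Lagrangian $K$, and let $L$ be its image under a compactly supported Hamiltonian isotopy. We use Hamiltonians equal to $Tr+\mathrm{const}$ at infinity. The \emph{slope} $T>0$ is always taken outside the null set of lengths of Reeb chords of $\partial_\infty K$. A time-one chord $x$ from $L$ to $K$ has \emph{action}
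\[
\int_0^1\bigl(\lambda(\dot x)-H(x)\bigr)\,dt+f_L(x(0))-f_K(x(1)),
\]
where $f_L,f_K$ are primitives of $\lambda$ on $L,K$. Where $H=\chi(r)$, the integral equals $r\chi'(r)-\chi(r)$. The following facts are standard; see \cite{as} and \cite[Sec.~2]{mclean}.
\begin{enumerate}
\item[(F1)] There are continuation maps $HF(L,K;H)\to HF(L,K;H')$ for $H\le H'$, with direct limit $HW(L,K)\cong HW(K,K)$. The rank of the map to the limit depends only on the slope $T$ of $H$. For $L=K$, denote its image by $\cF^T$. The product adds slopes: $\cF^S\cdot\cF^T\subset\cF^U$ whenever $U\ge S+T$.
\item[(F2)] If $c$ is not an action value, the chords of action greater than $c$ span a quotient complex, with cohomology $HF_{>c}(L,K;H)$. If these chords are nondegenerate, their number bounds its dimension. If all chords have action greater than $c$, then $HF_{>c}=HF$. Continuation maps descend to the groups $HF_{>c}$, compatibly with composition.
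\end{enumerate}

\subsection{Stops}\label{sec:stops}
Suppose that $X$ is Weinstein and that $\ff\subset\partial_\infty X$ is the page of a Weinstein open book. Let $\mathcal B$ and $\mathcal C$ be the split-closed derived categories of $\cW(\hat\ff)$ and $\cW(X,\ff)$. Both have split-generators \cite{gps2}. Sylvan \cite{sylvan} studies the Orlov functor $i:\mathcal B\to\mathcal C$, the monodromy autoequivalence $\mathbf M$ of $\mathcal B$, and the wrap-once autoequivalence $\mathbf W$ of $\mathcal C$. We need the following facts.
\begin{enumerate}
\item[(S1)] (Properness \cite{gps1}; see \cite[Ex.~1.19]{gps2}.) Morphism spaces in $\mathcal C$ have finite total dimension.
\item[(S2)] (Stop removal \cite[Thm.~1.16]{gps2}.) Morphisms between Lagrangians in the quotient of $\mathcal C$ by the thick subcategory generated by $i(\mathcal B)$ are given, with their composition, by wrapped Floer cohomology in $X$.
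\item[(S3)] (Sphericality \cite[Thm.~1.3]{sylvan}.) The functor $i$ is spherical with twist $S=\mathbf W^{-1}$. In particular, it has a right adjoint $i^R$, and the counit fits in an exact triangle $ii^R\to\mathrm{id}\xrightarrow{\tau}S$. Moreover $Si\cong i\mathbf M^{-1}$ up to shift.
\end{enumerate}

\subsection{Multiplicative growth}
For a finite subset $\Sigma$ of an algebra, let $W_\Sigma(l)$ be the span of the products of at most $l$ elements of $\Sigma$.

\begin{definition}
A Liouville manifold $X$ is \emph{big} if there are a Lagrangian disk $K\in\cW(X)$ and a finite set $\Sigma\subset HW(K,K)$ such that $\dim W_\Sigma(l)$ grows exponentially.
\end{definition}

\begin{theorem}[{\cite[Thm.~2.7]{cote}}]\label{thm:main}
For a big Liouville manifold $X$, the following hold.
\begin{enumerate}
\item No smooth affine variety is symplectomorphic to $X$.
\item No link of an isolated complex singularity is contactomorphic to $\partial_\infty X$.
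\item Every Reeb flow on $\partial_\infty X$ has positive topological entropy.
\item In the setting of Section~\ref{sec:stops}, both $\mathbf W^{-1}$ and $\mathbf M^{-1}$ have positive categorical entropy.
\end{enumerate}
\end{theorem}

\section{Consequences of exponential multiplicative growth}

Throughout this section, $X$ is big and $K,\Sigma$ are as in the definition. We never use that $K$ is a disk.

\subsection{Positive topological entropy}

\begin{proposition}\label{prop:positive}
Let $X'$ be a Liouville manifold which is symplectomorphic to $X$. Then every Reeb flow on $\partial_\infty X'$ has positive topological entropy.
\end{proposition}

\begin{proof}
Identify $X'$ with $X$ as symplectic manifolds. All Floer theory will be done with the Liouville structure of $X$. A contact form $\alpha$ on $\partial_\infty X'$ determines a radial coordinate $r'$ on the end of $X'$. Let $G=g(r')$, where $g$ increases from $0$ to $1$ on an interval $[R,R+1]$ and is constant on either side. Take $R$ so large that $G=0$ on $\{r\le2\}$. Then take $C$ so large that, on $\{r\ge C-1\}$, we have $G=1$ and $K$ is cylindrical. Put $Q=\{r\le C\}$.

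On each level of $r'$, the flow $\phi_G^t$ is the Reeb flow of $\alpha$ run at speed $g'(r')$. Elsewhere it is stationary. By Bowen's theorem, it suffices to show that $\phi^1_G|_Q$ has positive entropy.

\emph{Step 1: averaging.} Choose compactly supported functions $P_1,\dots,P_k$ whose Hamiltonian vector fields span $TX$ along $Q$. Let $\psi_s$ be the time-one map of $\sum s_jP_j$, for $s$ in a small closed ball $B\subset\R^k$, and put $K_s=\psi_s(K)$. The map $e:B\times K\to X$, $e(s,x)=\psi_s(x)$, is a submersion along the compact set $e^{-1}(Q)$. Cover this set by finitely many charts in which $e$ is a projection. We get a constant $c_0$ such that, for every compact $n$-dimensional submanifold $V\subset Q$, the $k$-manifold $e^{-1}(V)$ has volume at most $c_0\vol V$. Its projection to $B$ is $1$-Lipschitz and has fibers $K_s\cap V$. By Sard's theorem $K_s$ is transverse to $V$ for almost every $s$, and by the area formula
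\begin{equation}\label{eq:crofton}
\int_B\#(K_s\cap V)\,ds\le c_0\vol V.
\end{equation}
Fix primitives and a constant $b$ with $\sup|f_{K_s}|+\sup|f_K|\le b$ for all $s\in B$.

\emph{Step 2: the action estimate.} Let $T$ be a slope and let $A\ge(C+1)T+2b+1$. Choose a convex function $\chi$ which vanishes for $r\le C$ and has slope $T$ for $r\ge C+1$. Consider
\[
H_-=\chi(r)\ \le\ H=AG+\chi(r)\ \le\ H_+=\chi_+(r),
\]
where $\chi_+$ is convex, zero for $r\le1$, and linear at infinity. Such a $\chi_+$ exists because $H=0$ on $\{r\le 2\}$.

By convexity, all chords of $H_\pm$ from $K_s$ to $K$ have action at least $-b$. The chords of $H$ outside $Q$ have action at most $(C+1)T-A+b\le-b-1$. The chords of $H$ inside $Q$ correspond to the points of $K_s\cap V_A$, where $V_A=\phi_G^{-A}(K\cap Q)$. Suppose that this intersection is transverse, and pick $c\in(-b-1,-b)$ which is not an action value of $H$. By (F2), the continuation map from $H_-$ to $H_+$ factors as
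\[
HF(K_s,K;H_-)\longrightarrow HF_{>c}(K_s,K;H)\longrightarrow HF(K_s,K;H_+).
\]
Its rank is at least $\dim\cF^T$ by (F1), and the middle group has dimension at most $\#(K_s\cap V_A)$. Integrating over $s$ and using \eqref{eq:crofton}, we find
\begin{equation}\label{eq:volume}
\dim\cF^T\le \frac{c_0}{\vol B}\,\vol\phi_G^{-A}(K\cap Q)\qquad\text{whenever } A\ge(C+1)T+2b+1.
\end{equation}

\emph{Step 3: growth.} Choose $T_0$ with $\Sigma\subset\cF^{T_0}$. By (F1), $W_\Sigma(l)\subset\cF^T$ for any slope $T\in(lT_0,lT_0+1)$. We may therefore take $A=ml$ in \eqref{eq:volume}, for an integer $m$ independent of $l$. So $\vol\phi_G^{-ml}(K\cap Q)$ grows exponentially, and Yomdin's theorem finishes the proof.
\end{proof}

\subsection{Reeb flows of zero entropy}
Let $V\subset\C^N$ be either a germ with an isolated singularity at $0$, or a smooth affine variety. Put $\sigma=1$ in the first case and $\sigma=-1$ in the second. The \emph{link} of $V$ is its intersection with a small, respectively large, sphere about $0$. Its contact structure is the field of complex tangencies.

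\begin{proposition}\label{prop:zero}
The link of $V$ has a contact form whose Reeb flow has zero topological entropy.
\end{proposition}

\begin{proof}
We write $d^cf=-df\circ J$, so that $d^c\log|z|=d\theta$ on $\C^*$.

\emph{Step 1: resolution.} If $\sigma=1$, let $P$ be the blow-up of $\C^N$ at $0$, let $E$ be the exceptional divisor, and let $\psi=\log|z|^2+|z|^2$. If $\sigma=-1$, let $P=\mathbb P^N$, let $E$ be the hyperplane at infinity, and let $\psi=\log(1+|z|^2)$. In both cases $dd^c\psi$ extends to a K\"ahler form on $P$, and the link is $V\cap\{\sigma\psi=-R\}$ for large $R$.

By Hironaka's theorem \cite{hironaka}, after finitely many blow-ups with smooth centers over $E$, the strict transform $Z$ of the closure of $V$ is smooth, and the preimage of $E$ in $Z$ is a compact simple normal crossings divisor $D=D_1\cup\dots\cup D_k$. Replace $Z$ by a relatively compact neighborhood of $D$. Let $s_i$ be the canonical section of $\mathcal O(D_i)$. Given Hermitian metrics on these bundles, put $\ell_i=\log|s_i|$, and let $\Theta_i$ be the smooth form on $Z$ extending $dd^c\ell_i$. Then
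\[
\psi=\sum b_i\ell_i+(\text{smooth}),\qquad \sigma b_i>0 .
\]
A K\"ahler form pulled back to a blow-up becomes K\"ahler again on adding a small multiple of a suitable curvature form of the exceptional divisor. Doing so at each blow-up changes the $b_i$ slightly, and the smooth part of the potential can be absorbed in the metric of $\mathcal O(D_1)$. We obtain metrics and numbers $a_i$ with $\sigma a_i>0$ for which $\sum a_i\Theta_i$ is K\"ahler. Fix $0<\delta<\frac12\min|a_i|$ such that $\sum(a_i+\mu_i)\Theta_i$ is K\"ahler for all $\mu\in(-\delta,\delta)^k$.

\emph{Step 2: the collar.} Choose a smooth function $\rho$ on $(-\delta,\delta)$ which vanishes on $(-\delta,0]$ and maps $(0,\delta)$ diffeomorphically onto $(0,\infty)$. Let $\mathcal T\to Z$ be the torus bundle of tuples $u=(u_1,\dots,u_k)$ of unit vectors $u_i\in\mathcal O(D_i)$. Let $\partial_i$ be the vector field rotating $u_i$, and let $\eta_i$ be the Chern connection form. Thus $\eta_i(\partial_j)=\delta_{ij}$ and $d\eta_i=\Theta_i$, and the section $s_i/|s_i|$ pulls $\eta_i$ back to $d^c\ell_i$. Define
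\[
\widetilde Z=\bigl\{(z,u,\mu)\in\mathcal T\times(-\delta,\delta)^k : s_i(z)=\rho(\mu_i)u_i\text{ for all }i\bigr\},
\qquad \beta=\sum(a_i+\mu_i)\,\eta_i .
\]
We claim that $(\widetilde Z,d\beta)$ is a symplectic manifold.

At a given point, let $I=\{i:\mu_i\le0\}=\{i:z\in D_i\}$. For $j\notin I$, the $j$th equation says that $u_j=s_j/|s_j|$ and $\mu_j=q(\ell_j)$, where $q(t)=\rho^{-1}(e^t)$ has positive derivative. For $i\in I$ we have $\rho(\mu_i)=\rho'(\mu_i)=0$, so the $i$th equation linearizes to $ds_i=0$. These linear equations are independent because $D$ has normal crossings. Hence $\widetilde Z$ is smooth. The projection to $Z$ and the forms $(d\mu_i,\eta_i)_{i\in I}$ identify its tangent space with $T_zD_I\oplus\R^{2|I|}$, where $D_I=\bigcap_{i\in I}D_i$ and $D_\emptyset=Z$. On this space,
\begin{equation}\label{eq:omega}
d\beta=\Bigl[\sum_{i=1}^k(a_i+\mu_i)\Theta_i+\sum_{j\notin I}q'(\ell_j)\,d\ell_j\wedge d^c\ell_j\Bigr]+\sum_{i\in I}d\mu_i\wedge\eta_i .
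\end{equation}
The bracket is a positive $(1,1)$-form on $T_zD_I$, and the last sum is the standard form on $\R^{2|I|}$. This proves the claim.

\emph{Step 3: the flow.} Where $\mu_i\le0$, the field $\partial_i$ is tangent to $\widetilde Z$ and satisfies $\iota_{\partial_i}d\beta=-d\mu_i$. So the Liouville field $\xi$ of $\beta$ on $\widetilde Z$ satisfies
\begin{equation}\label{eq:liouville}
d\mu_i(\xi)=\beta(\partial_i)=a_i+\mu_i\qquad\text{where }\mu_i\le0 .
\end{equation}
Let $H=\sum\rho(-\mu_i)$. Its $i$th term is supported in $\{\mu_i\le0\}$, so
\[
X_H=-\sum\rho'(-\mu_i)\,\partial_i,\qquad dH(\xi)=\beta(X_H)=-\sum\rho'(-\mu_i)(a_i+\mu_i).
\]
In particular, $dH(\sigma\xi)<0$ wherever $H>0$. For $c>0$, the level $Y=\{H=c\}$ lies over $D$ and is compact, and $\beta|_Y$ is a contact form. Its Reeb field $X_H/\beta(X_H)$ has the form $\sum c_i(\mu)\partial_i$, with flow
\begin{equation}\label{eq:flow}
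(z,u,\mu)\longmapsto\bigl(z,\,(e^{\sqrt{-1}\,tc_i(\mu)}u_i)_i,\,\mu\bigr).
\end{equation}
This flow preserves $\mu$, and it is isometric on each fiber of $\mu$ for a torus-invariant metric on $\mathcal T$. By Bowen's theorem its entropy is zero.

\emph{Step 4: $Y$ is the link.} Let $m=\min_i\mu_i$. The open set $\{m>0\}$ is a copy of $Z\setminus D$. On it $\beta=d^c\varphi$, where
\[
\varphi=\sum_i\int_0^{\ell_i}\bigl(a_i+q(t)\bigr)\,dt .
\]
The function $\varphi$ is strictly plurisubharmonic by \eqref{eq:omega}, and $\sigma\varphi\to-\infty$ at $D$.

For small $\eps$, the set $U=\{|m|\le\eps\}$ is compact. By \eqref{eq:liouville} and continuity, we may assume that $d\mu_i(\sigma\xi)\ge\delta$ on $U\cap\{\mu_i\le\eps\}$ for each $i$. So $m$ increases at rate at least $\delta$ along $\sigma\xi$ in $U$, and every trajectory in $U$ runs from $m=-\eps$ to $m=\eps$. While $m<0$, the function $H$ falls from at least $\rho(\eps)$ to $0$, with negative derivative. While $m>0$, the function $\sigma\varphi$ rises from $-\infty$, with derivative $d\varphi(\xi)=d\beta(\xi,J\xi)>0$. For $c<\rho(\eps)$ and large $R$, both $Y$ and $\{\sigma\varphi=-R\}$ therefore lie in $U$ and meet each trajectory once, transversely. The Liouville flow gives a contactomorphism between them.

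Finally, consider the strictly plurisubharmonic functions $\varphi_t=(1-t)\varphi+t\psi$, $0\le t\le1$. We have $d\varphi_t=\sum w_id\ell_i+(\text{smooth})$, where the functions $\sigma w_i$ lie between two positive constants. In normal crossings coordinates at a point of $D_i=\{z_i=0\}$, the derivative of $\varphi_t$ along $|z_i|\,\partial/\partial|z_i|$ is $w_i+O(|z_i|)$. Hence there is a neighborhood of $D$ in which no $\varphi_t$ has a critical point. For large $R$, the sets $\{\sigma\varphi_t=-R\}$ then form a smooth family of compact strictly pseudoconvex hypersurfaces. By Gray's theorem, $\{\sigma\varphi=-R\}$ is contactomorphic to the link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(3)]
Part (3) is Proposition~\ref{prop:positive} with $X'=X$. Part (2) follows from (3) and Proposition~\ref{prop:zero}. A smooth affine variety, with the symplectic form induced from $\C^N$, is the completion of its intersection with a large ball \cite[Lem.~2.1]{mclean-gafa}. It is thus a Liouville manifold whose ideal boundary is its link, and the two propositions give (1).
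\end{proof}

\begin{remark}
The derivative of \eqref{eq:flow} grows at most linearly in $t$, so for this contact form the same is true of $\phi_G^t$. Then \eqref{eq:volume}, whose proof does not use bigness, gives $\dim\cF^T=O(T^n)$. This recovers the exponent in McLean's bound, and shows that (1) and (2) do not need Yomdin's theorem.
\end{remark}

\subsection{Positive categorical entropy}\label{sec:cat}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
After a small isotopy, $\partial_\infty K$ misses the core of $\ff$, so $K$ is an object of $\mathcal C$. We write $\Hom$ for morphisms of all degrees in $\mathcal C$. For an object $L$, put
\[
\tau^p_L=\tau_{S^{p-1}L}\circ\dots\circ\tau_L:L\to S^pL .
\]
These maps are natural in $L$. By (S3), they are invertible in the quotient of (S2). So we have increasing subspaces
\[
A_p=\{(\tau_K^p)^{-1}f: f\in\Hom(K,S^pK)\}\subset HW(K,K).
\]
For $f:K\to S^pK$ and $g:K\to S^{p'}K$, naturality gives
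\[
(\tau_K^{p'})^{-1}g\circ(\tau^p_K)^{-1}f=(\tau_K^{p+p'})^{-1}S^p(g)f .
\]
Hence $A_{p'}A_p\subset A_{p+p'}$.

We claim that the $A_p$ exhaust $HW(K,K)$. Consider the objects $E$ such that every morphism $E\to L$, for every $L$, is killed by some $\tau_L^p$. They include the image of $i$, since a morphism from that image to $L$ factors through the counit $ii^RL\to L$. They are clearly closed under shifts and summands. They are also closed under extensions $E'\to E\to E''$: once a morphism has been killed on $E'$, it factors through $E''$ and can be killed in turn. So they include the thick subcategory generated by $i(\mathcal B)$.

By (S2), each element of $HW(K,K)$ is a fraction $w^{-1}f$, where $f,w:K\to L$ and the cone of $w$ lies in that subcategory. Some $\tau_K^p$ kills the morphism $\operatorname{Cone}(w)[-1]\to K$. Then $\tau_K^p=vw$ for some $v$, and $w^{-1}f=(\tau_K^p)^{-1}vf\in A_p$. This proves the claim.

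Choose $p$ with $\Sigma\subset A_p$. Then $W_\Sigma(l)\subset A_{lp}$, so $\dim\Hom(K,S^lK)$ grows exponentially. By (S1) and \eqref{eq:cat}, $h(\mathbf W^{-1})>0$.

Applying $S^j$ to the triangle in (S3) shows that $S^{j+1}K$ is an extension of $S^jK$ and a shift of $i\mathbf M^{-j}i^RK$. Hence
\[
\dim\Hom(K,S^lK)\le\dim\Hom(K,K)+\sum_{j<l}\dim\Hom(K,i\mathbf M^{-j}i^RK).
\]
The terms of the sum must therefore grow exponentially. Now \eqref{eq:cat}, with $\Phi=\Hom(K,i(-))$, gives $h(\mathbf M^{-1})>0$.
\end{proof}

\section{Applications}

\subsection{Recognizing big manifolds from one-way loops in the skeleton}
Let $M$ be a closed connected spin $n$-manifold, and suppose that $D^*M$, with its canonical form, is a Liouville subdomain of $X$. Put $\Lambda=S^*M\cap\Skel(X)$. If $X$ is obtained by attaching Weinstein handles along disjoint spheres in $S^*M$ and completing, then $\Lambda$ is the union of these spheres.

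The Liouville flow carries $S^*M\setminus\Lambda$ to infinity. So a Lagrangian in $T^*M$ which is conical outside a smaller disk bundle and misses $\Lambda$ can also be regarded as a Lagrangian in $X$. This applies to the fiber $F_p=T_p^*M$ whenever $S_p^*M$ misses $\Lambda$.

\begin{definition}
Suppose that $S_p^*M$ and $S_q^*M$ miss $\Lambda$. A \emph{step} from $p$ to $q$ is the segment joining them in a chart with the following properties: the chart contains the closed unit ball, $p=0$, $0<|q|<1$, and $\Lambda$ does not contain the codirection $v\cdot dx$ at the point $tv$ for any $|v|=1$ and $0\le t\le1$.
\end{definition}

In words, a wavefront can expand from $p$ and pass $q$ without its outward conormal touching $\Lambda$. A path which avoids the projection of $\Lambda$ is homotopic to a concatenation of steps.

We use two more standard facts from Floer theory.
\begin{enumerate}
\item[(F3)] An isotopy from $L'$ to $L$ which is positive at infinity defines a continuation element in $HF(L,L')$. It becomes invertible in the wrapped category \cite[Sec.~3]{gps1}.
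\item[(F4)] A local system $E$, of any rank, on the closed exact Lagrangian $M$ defines a contravariant functor $\Phi(L)=HF(L,M;E)$ on the cohomological wrapped category; see \cite{abouzaid}. An element coming from $HF(L,L')$ acts by counting holomorphic triangles with sides on $L,L',M$, weighted by parallel transport along the side on $M$.
\end{enumerate}

\begin{proposition}\label{prop:oneway}
Let $\gamma_1,\dots,\gamma_k$ be loops based at $p_0$, each homotopic to a concatenation of steps. If they generate a submonoid of $\pi_1(M,p_0)$ of exponential growth, then $X$ is big.
\end{proposition}

\begin{proof}
Let $E$ be the local system given by the regular representation $\Q[\pi_1(M,p_0)]$. Note that $\Phi(F_p)=E_p$. We claim that, for each step from $p$ to $q$, some element of $HW_X(F_p,F_q)$ acts as a nonzero multiple of the parallel transport $E_q\to E_p$ along the step.

Use cotangent coordinates $(x,y)$ over the chart. For small $\eps$, choose a smooth radial function $g(y)$ which equals $|y|$ for $|y|\ge\eps$ and has positive definite Hessian for $|y|<\eps$. The Lagrangian disk
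\[
L=\{x=\nabla g(y)\}
\]
lies over the closed unit ball. It meets $M$ transversely in one point. It also meets $F_z$ transversely in one point $c_z$, for $z=p,q$, because $\nabla g$ maps $\{|y|<\eps\}$ diffeomorphically onto the open unit ball. Thus $\Phi(L)=E_p$ and $HF(L,F_z)=\Q c_z$. (When counting triangles, we perturb $L$ slightly inside $D^*M$ to remove the triple point.)

The Lagrangians $\{x=(1-t)z+t\nabla g(y)\}$ form an isotopy from $F_z$ to $L$ in $T^*M$. It is positive at infinity, since $|y|>z\cdot y$. For $z=p$ it misses $\Lambda$, by the definition of a step, so it also takes place in $X$. By (F3), both $c_p$ and $c_q$ are invertible in $\cW(T^*M)$, and $c_p$ is invertible in $\cW(X)$.

The Liouville form vanishes on $L$ and $F_z$ outside a smaller disk bundle. Take the almost complex structure to be of contact type along $S^*M$. By the maximum principle \cite[Lem.~7.2]{as}, the triangles defining $\Phi(c_z):E_z\to E_p$ stay in $D^*M$. So this map is the same for $X$ and for $T^*M$, and in particular it is invertible. Projecting a triangle to $M$ shows that its side on $M$ is homotopic, with fixed endpoints, to a path in the ball. Hence $\Phi(c_z)$ is a nonzero multiple of parallel transport within the ball. The element $c_qc_p^{-1}$ proves the claim.

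By composing such elements we obtain $a_1,\dots,a_k\in HW_X(F_{p_0},F_{p_0})$, where $a_j$ acts on $\Q[\pi_1(M,p_0)]$ as a nonzero multiple of multiplication by $\gamma_j$. Words in the $a_j$ which correspond to distinct elements of $\pi_1(M,p_0)$ are therefore linearly independent.
\end{proof}

\subsection{A big Weinstein manifold with boundary $S^5$}
Let $M=(S^1\times S^2)\#(S^1\times S^2)$, and let $S_1,S_2$ be the spheres $\{\mathrm{pt}\}\times S^2$ in the two summands. They form a basis of $H_2(M;\Z)$. Choose loops $\gamma_1,\gamma_2$, based away from these spheres and freely generating $\pi_1(M)$, such that $\gamma_j$ crosses $S_j$ once, transversely, and misses the other sphere. Choose a point $z$ away from the loops and spheres.

Since $\dim M=3$, general position provides disjoint embedded circles $C_1,C_2$, freely homotopic to $\gamma_1,\gamma_2$, which miss $\gamma_1\cup\gamma_2\cup\{z\}$ and are transverse to $S_1\cup S_2$. Let $\Lambda\subset S^*M$ be the union of the following five isotropic spheres:
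\begin{itemize}
\item for $j=1,2$, the lift of $C_j$ by a unit conormal field;
\item for $j=1,2$, the component of the unit conormal bundle of $S_j$ which is negative on $\dot\gamma_j$;
\item the fiber $S_z^*M$.
\end{itemize}
They are disjoint, since a covector conormal to $S_j$ does not vanish on a curve transverse to $S_j$. Attach Weinstein handles to $D^*M$ along them, with any framings of the symplectic normal bundles of the two circles. Call the resulting Weinstein domain $W$.

\begin{corollary}[{\cite[Sec.~4.4]{cote}}]
There is a big Weinstein manifold with ideal boundary diffeomorphic to $S^5$, namely the completion of $W$. Consequently, $S^5$ carries a contact structure all of whose Reeb flows have positive topological entropy.
\end{corollary}

\begin{proof}
The loop $\gamma_j$ meets the projection of $\Lambda$ only where it crosses $S_j$. Near that point, take a small chart in which $\gamma_j$ runs along the $x_1$-axis in the positive direction and $S_j=\{x_1=\frac13\}$. Over this chart, $\Lambda$ consists of the codirection $-dx_1$ along $S_j$. The outward conormal of a sphere about $0$ has this direction only where $x_1\le0$. So the segment from $0$ to $(\frac23,0,0)$ is a step, and $\gamma_j$ is homotopic to a concatenation of steps. The two loops generate a free monoid. By Proposition~\ref{prop:oneway}, the completion of $W$ is big.

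Up to homotopy, $W$ is $M$ with $2$-cells attached along $C_1,C_2$ and $3$-cells attached along $S_1$, $S_2$ and the point $z$. Hence $\pi_1(W)=0$ and $H_2(W;\Z)=0$. A basis of $H_3(W;\Z)$ is given by $M$ and the sphere formed by $D_z^*M$ and the core of the last handle. These two cycles meet once, transversely. The intersection form is skew-symmetric, so it is unimodular. The first map in the exact sequence
\[
H_3(W)\to H_3(W,\partial W)\to H_2(\partial W)\to H_2(W)=0
\]
is therefore an isomorphism, and $H_2(\partial W;\Z)=0$. Moreover, $W$ is built from $\partial W$ by attaching cells of dimension at least $3$, so $\partial W$ is connected and simply connected. A closed simply connected $5$-manifold with vanishing $H_2$ is diffeomorphic to $S^5$ \cite{smale}. The last assertion follows from Theorem~\ref{thm:main}(3).
\end{proof}

\end{document}
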